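\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title[Convergence of the Hermitian-Einstein iteration]{A short proof of the convergence of the Hermitian-Einstein iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fan, Xiong, Yang and Yau: on a stable bundle over a compact Gauduchon manifold, the iteration
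$\Lambda_{\omega_g}(\sqrt{-1}R^{h_{m+1}})=(\lambda_E-\mu)h_{m+1}+\mu h_m$
is well defined for all $\mu>0$ and all initial metrics, and its smooth limit is a Hermitian-Einstein metric. One $C^0$-estimate gives both the existence and the boundedness of the sequence. We obtain it from the Chern-Weil formula for a sum of two metrics. The Donaldson-Uhlenbeck-Yau theorem is not assumed, and Donaldson's functional is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The iteration studied here arose from the work of Wang, Yang and Yau on prescribed Hermitian-Yang-Mills tensors \cite{WYY26+,WYY26b+}, where its background can be found. Its convergence implies the Donaldson-Uhlenbeck-Yau theorem \cite{Don85,UY86,Don87}, including the non-K\"ahler case \cite{LY86}.

Let $(M,\omega_g)$ be a compact connected Gauduchon manifold of dimension $n$, so that $\p\bp\omega_g^{n-1}=0$. K\"ahler manifolds are a special case. For a nonzero torsion-free coherent sheaf $\cF$, put
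\[
\lambda_\cF=\frac{2\pi n\int_Mc_1^{\mathrm{BC}}(\cF)\wedge\omega_g^{n-1}}{\rk(\cF)\int_M\omega_g^n}.
\]
A holomorphic vector bundle $E$ is \emph{stable} if $\lambda_\cF<\lambda_E$ for all coherent subsheaves $\cF\subset E$ with $0<\rk(\cF)<\rk(E)$. Our purpose is to give a simpler proof of the main theorem of \cite{FXYY26+}.

\begin{thm}[Fan-Xiong-Yang-Yau]\label{main}
Suppose that $E$ is stable. Given $\mu>0$ and a Hermitian metric $h_0$ on $E$, exactly one sequence of Hermitian metrics $h_1,h_2,\dots$ solves
\begin{equation}\label{iteration}
\Lambda_{\omega_g}\left(\sqrt{-1}R^{h_{m+1}}\right)=(\lambda_E-\mu)h_{m+1}+\mu h_m,\qquad m\geq0.
\end{equation}
This sequence has a limit $h_\infty$ in $C^\infty$, and $h_\infty$ is a Hermitian metric with
\[
\Lambda_{\omega_g}\left(\sqrt{-1}R^{h_\infty}\right)=\lambda_Eh_\infty.
\]
\end{thm}

\begin{remark}
The proof rests on a two-sided bound, uniform as $t\to0$, for solutions of
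\begin{equation}\label{twisted intro}
\Lambda_{\omega_g}\left(\sqrt{-1}R^{h}\right)=(\lambda_E-t)h+t\Phi,\qquad t>0,\quad\Phi>0.
\end{equation}
There are two simplifications.
\begin{enumerate}
\item \emph{The proof of the bound} (Theorem \ref{C0}). As in \cite{UY86}, its failure produces a destabilizing subsheaf. The usual construction estimates the fractional powers of $H=h_0^{-1}h$ and takes two successive weak limits. We compute the degree of $E$ with the metric $h+sh_0$ instead. This gives the destabilizing inequality for $s(s+H)^{-1}$ directly, up to an error $O(1/s)$. For a suitable $s$ this endomorphism is almost a projection, and one weak limit suffices.
\item \emph{The use of the bound} (Proposition \ref{bounded}). The map $T:h_m\mapsto h_{m+1}$ is homogeneous and preserves order. For small $t$, solutions of \eqref{twisted intro} are almost fixed by $T$, so they serve as barriers for the whole sequence. No subsheaf has to be extracted from $\{h_m\}$, and the sequence needs no normalization.
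\end{enumerate}
Beyond standard elliptic theory, we quote only the Uhlenbeck-Yau regularity theorem for weakly holomorphic projections, with the accompanying degree formula. The earlier proofs also rely on this result.
\end{remark}

\noindent Since stability enters only through that bound, the argument also gives:

\begin{cor}\label{poly}
Theorem \ref{main} holds, with arbitrary $h_0$, when $E$ is a direct sum of stable bundles of the same slope.
\end{cor}

\begin{remark}
The proof in \cite{FXYY26+} takes the solvability of each step from \cite{WYY26b+}, where it requires an Uhlenbeck-Yau argument. It then runs a second such argument along $\{h_m\}$. That part uses the monotonicity of the Hermitian-Yang-Mills energy, a trace inequality for fractional powers, a study of the indices at which $h_m$ reaches a new maximal size, and estimates from \cite{XYY26+,XYY26b+}. Cao, Sun and Zhang \cite{CSZ26+} proved the K\"ahler case with $\mu=\lambda_E>0$, using Donaldson's functional and Simpson's properness estimate \cite{Sim88}. We do not need these tools, and we prove the solvability of each step.
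\end{remark}

\begin{remark}
Several ingredients are known, although we prove them here. Equation \eqref{twisted intro}, its comparison principle and its solvability are due to Wang, Yang and Yau \cite{WYY26+,WYY26b+}. In \cite[Theorem~1.7]{WYY26b+} they also let $t\to0$, obtain a lower bound by Moser iteration, and recover the Donaldson-Uhlenbeck-Yau theorem. The statement of Theorem \ref{C0} is therefore close to their work; our contribution to it is the proof of the upper bound. The curvature formula for a sum of metrics is classical, see \cite{Wu73,Mag22}. Our approximate fixed points have the form used by Browder \cite{Bro67} for nonexpansive maps. The final step adapts the determinant computations of \cite{CSZ26+,FXYY26+}, and the latter paper also uses the limit metric as a barrier.
\end{remark}

\section{A priori estimates}

Let $r=\rk(E)$. All metrics are smooth. From now on, functions on $M$ are integrated against the probability measure $\omega_g^n/\int_M\omega_g^n$, and $\Delta=g^{i\bar j}\p_i\p_{\bar j}$. In a local holomorphic frame we regard Hermitian tensors as matrices, with $|v|_h^2=v^*hv$. Define
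\begin{equation}\label{G}
G(h):=\Lambda_{\omega_g}\left(\sqrt{-1}R^h\right)-\lambda_Eh
=-\Delta h+g^{i\bar j}(\p_{\bar j}h)h^{-1}\p_ih-\lambda_Eh.
\end{equation}
Then $G(ch)=cG(h)$ for constants $c>0$, and \eqref{iteration} reads $G(h_{m+1})=\mu(h_m-h_{m+1})$. By the Gauduchon condition, the degree of $E$ can be computed with any metric. Hence
\begin{equation}\label{degree}
\int_M\tr\left(h^{-1}G(h)\right)=0\qquad\text{for every metric }h.
\end{equation}
Put $K_0=h_0^{-1}G(h_0)$. Unless indicated otherwise, adjoints and Hilbert-Schmidt norms refer to $g$ and $h_0$. We use the following two published results.

\medskip
\noindent\textbf{(A) Mean value inequality} (\cite[Theorem~9.20]{GT01}, applied in finitely many charts). If $u\geq0$ is smooth and $\Delta u\geq-Bu$ on $M$ for a constant $B$, then $\sup_Mu\leq C(g,B)\int_Mu$.

\medskip
\noindent\textbf{(B) Weakly holomorphic projections} (\cite{UY86}; see also \cite{Pop05} and, for Gauduchon manifolds, \cite[Section~3.4]{LT95}). Suppose that $\pi\in W^{1,2}(M,\operatorname{End}E)$ satisfies $\pi^*=\pi=\pi^2$ and $(\id-\pi)\bp\pi=0$ almost everywhere. Then $\pi$ is almost everywhere the orthogonal projection onto a coherent subsheaf $\cF\subset E$. In particular $\rk(\cF)=\int_M\tr\pi$. If this rank is positive, then
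\begin{equation}\label{CW}
\rk(\cF)(\lambda_\cF-\lambda_E)=\int_M\tr(K_0\pi)-\int_M|\bp\pi|^2.
\end{equation}

\medskip
The next lemma contains all the curvature computations that we need.

\begin{lemma}\label{basic}
Let $h,k$ be Hermitian metrics on $E$, and let $H=k^{-1}h$.
\begin{enumerate}
\item If $t\in\mathbb R$, $G(k)+tk>0$ and $G(h)+th\leq G(k)+tk$, then $h\leq k$.
\item One has
\[
\Delta\tr H=|\bp H\cdot H^{-1/2}|_k^2+\tr\left(k^{-1}G(k)H\right)-\tr\left(k^{-1}G(h)\right).
\]
\item The endomorphism $\pi=(h+k)^{-1}k=(\id+H)^{-1}$ satisfies
\[
\int_M|\pi^{-1/2}\bp\pi|_k^2\leq\int_M\tr\left((h+k)^{-1}\bigl(G(h)+G(k)\bigr)\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x\in M$, choose holomorphic coordinates and a holomorphic frame such that $g_{i\bar j}=\delta_{ij}$, $k=\id$ and $dk=0$ at $x$. Put $X_i=\p_{\bar i}h(x)=\p_{\bar i}H(x)$. At $x$, formula \eqref{G} becomes
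\begin{equation}\label{normal}
G(k)=-\Delta k-\lambda_Ek,\qquad G(h)=-\Delta h-\lambda_Eh+\sum_iX_iH^{-1}X_i^*.
\end{equation}

(1) Let $c$ be the least constant with $h\leq ck$. Choose $x$ and $0\neq v\in E_x$ with $(ck-h)v=0$, and extend $v$ as a constant vector in the frame above. The function $v^*(ck-h)v$ attains its minimum $0$ at $x$. So at $x$,
\[
c\,v^*(G(k)+tk)v-v^*(G(h)+th)v
=-\Delta\bigl(v^*(ck-h)v\bigr)-\sum_iv^*X_iH^{-1}X_i^*v\leq0.
\]
The hypotheses now force $c\leq1$.

(2) At $x$ we have $\Delta\tr H=\tr(\Delta h-(\Delta k)h)$. Substitute \eqref{normal}.

(3) Apply \eqref{normal} also with $h+k$ in place of $h$. Since $H^{-1}-\pi=H^{-1}\pi\geq\pi^2$, at $x$ we get
\[
G(h)+G(k)-G(h+k)=\sum_iX_i(H^{-1}-\pi)X_i^*\geq\sum_iX_i\pi^2X_i^*.
\]
At the same point $(h+k)^{-1}=\pi$ and $\p_{\bar i}\pi=-\pi X_i\pi$. Therefore
\[
\tr\left((h+k)^{-1}\bigl(G(h)+G(k)-G(h+k)\bigr)\right)
\geq\sum_i\tr\left(\pi X_i\pi^2X_i^*\right)=|\pi^{-1/2}\bp\pi|_k^2.
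\]
Integrate, and use \eqref{degree} for the metric $h+k$.
\end{proof}

\begin{thm}\label{C0}
Let $E$ be stable and $A\geq1$. There is a constant $C=C(E,g,h_0,A)$ with the following property. If $0<t\leq A$, $A^{-1}h_0\leq\Phi\leq Ah_0$, and the metric $h$ solves
\begin{equation}\label{twisted}
G(h)=t(\Phi-h),
\end{equation}
then $C^{-1}h_0\leq h\leq Ch_0$.
\end{thm}

\begin{proof}
Put $H=h_0^{-1}h$ and $B=\sup_M|K_0|$. The constants $C_1,C_2,\delta>0$ below do not depend on $t$, $\Phi$ or $h$. By \eqref{twisted},
\begin{equation}\label{Gbounds}
-Ah\leq G(h)\leq A^2h_0.
\end{equation}

\emph{Step 1: the lower bound.} Let $w=\tr H^{-1}$. Equations \eqref{degree} and \eqref{twisted} give $\int_M\tr(h^{-1}\Phi)=r$, so
\begin{equation}\label{wmean}
r/A\leq\int_Mw\leq rA.
\end{equation}
Lemma \ref{basic}(2), with $(k,h)$ replaced by $(h,h_0)$, and \eqref{Gbounds} give
\[
\Delta w\geq\tr\left(h^{-1}G(h)h^{-1}h_0\right)-\tr\left(h^{-1}G(h_0)\right)\geq-(A+B)w.
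\]
By (A), $w\leq C_1$. Thus $h\geq C_1^{-1}h_0$.

Next let $u=\tr H\geq r/C_1$. Lemma \ref{basic}(2) with $k=h_0$ gives
\[
\Delta u\geq-Bu-rA^2\geq-(B+A^2C_1)u.
\]
Using (A) again, we find
\begin{equation}\label{umean}
L:=\sup_Mu\leq C_2\int_Mu.
\end{equation}
It remains to bound $L$, and we may assume $L>1$.

\smallskip
\emph{Step 2: an approximate projection.} For $1\leq s\leq L$, consider the self-adjoint endomorphism
\[
\pi_s=s(s\,\id+H)^{-1},\qquad0<\pi_s<\id.
\]
Every eigenvalue $a$ of $H$ lies in $[C_1^{-1},L]$, and so satisfies
\[
\frac{s}{s+a}\geq\frac{1}{(1+C_1)a},\qquad1-\frac{s}{s+a}\geq\frac{a}{2L}.
\]
Sum over the eigenvalues and integrate. By \eqref{wmean} and \eqref{umean},
\begin{equation}\label{rank}
\delta\leq\int_M\tr\pi_s\leq r-\delta.
\end{equation}
The metrics $sh_0$ and $h_0$ induce the same norm on endomorphisms. Hence Lemma \ref{basic}(3) with $k=sh_0$, together with \eqref{Gbounds}, gives
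\begin{equation}\label{energy}
\int_M|\bp\pi_s|^2\leq\int_M|\pi_s^{-1/2}\bp\pi_s|^2\leq\int_M\tr(K_0\pi_s)+\frac{rA^2}{s}.
\end{equation}
Finally, $s\frac{d}{ds}\pi_s=\pi_s-\pi_s^2\geq0$, so
\[
\int_{\sqrt L}^L\left(\int_M\tr(\pi_s-\pi_s^2)\right)\frac{ds}{s}=\int_M\tr\left(\pi_L-\pi_{\sqrt L}\right)\leq r.
\]
We can therefore choose $s\in[\sqrt L,L]$ with
\begin{equation}\label{almost}
\int_M\tr(\pi_s-\pi_s^2)\leq\frac{2r}{\log L}.
\end{equation}

\smallskip
\emph{Step 3: the limit.} Suppose that $L\to\infty$ along a sequence of triples $(t,\Phi,h)$ satisfying the hypotheses. Let $p_j$ be the endomorphisms $\pi_s$ chosen in \eqref{almost}. They are self-adjoint, so $|\p^{h_0}p_j|=|\bp p_j|$, and they are bounded in $W^{1,2}$ by \eqref{energy}. Along a subsequence, $p_j\to\pi$ weakly in $W^{1,2}$ and strongly in $L^2$. By \eqref{almost}, $\pi^*=\pi=\pi^2$.

Since $|(\id-p_j)p_j^{1/2}|^2\leq\tr(p_j-p_j^2)$, the Cauchy-Schwarz inequality, \eqref{energy} and \eqref{almost} give
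\[
\left(\int_M|(\id-p_j)\bp p_j|\right)^2\leq\int_M\tr(p_j-p_j^2)\cdot\int_M|p_j^{-1/2}\bp p_j|^2\longrightarrow0.
\]
The factor $\id-p_j$ converges strongly in $L^2$ and the factor $\bp p_j$ converges weakly. Hence $(\id-\pi)\bp\pi=0$.

By (B), $\pi$ defines a coherent subsheaf $\cF\subset E$, and $0<\rk(\cF)<r$ by \eqref{rank}. As $s\geq\sqrt L\to\infty$, weak lower semicontinuity in \eqref{energy} yields
\[
\int_M|\bp\pi|^2\leq\int_M\tr(K_0\pi).
\]
By \eqref{CW}, $\lambda_\cF\geq\lambda_E$, which is impossible because $E$ is stable.
\end{proof}

Derivative estimates of the following kind are well known, see \cite[Proposition~1]{BS94}. We include a rescaling proof (compare \cite{Don92}), which is unaffected by the torsion of $g$. The function $\sigma$ in it comes from \cite{Don85}. Fix $\alpha\in(0,1)$.

\begin{lemma}\label{regularity}
A family of metrics satisfying $A^{-1}h_0\leq h\leq Ah_0$ and $|G(h)|\leq A$ for a fixed $A$ is bounded in $C^{1,\alpha}$. If the tensors $G(h)$ are also bounded in $C^{\ell,\alpha}$, then the family is bounded in $C^{\ell+2,\alpha}$.
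\end{lemma}

\begin{proof}
Let $\nabla$ be the Chern connection of $h_0$. Locally,
\begin{equation}\label{system}
\Delta h=g^{i\bar j}(\p_{\bar j}h)h^{-1}\p_ih-\lambda_Eh-G(h).
\end{equation}
Once $|\nabla h|$ is bounded, both claims follow from the $W^{2,p}$ and Schauder estimates for $\Delta$.

Suppose that the family contains metrics $k_\nu$ with $\rho_\nu:=\max_M|\nabla k_\nu|\to\infty$. We may assume that the maxima are attained at points $x_\nu\to x$. Take a holomorphic frame and coordinates near $x$ with $g_{i\bar j}(x)=\delta_{ij}$, and put $f_\nu(z)=k_\nu(x_\nu+z/\rho_\nu)$. Since $\nabla k_\nu=dk_\nu+O(1)$, the quantities $f_\nu$, $f_\nu^{-1}$ and $df_\nu$ are uniformly bounded on balls exhausting $\C^n$, and $\liminf|df_\nu(0)|>0$.

Rescaling multiplies the last two terms of \eqref{system} by $\rho_\nu^{-2}$. By the $W^{2,p}$ estimate with $p>2n$, a subsequence converges weakly in $W^{2,p}_{\mathrm{loc}}$ and strongly in $C^1_{\mathrm{loc}}$. The limit is a nonconstant positive Hermitian matrix function $f$ on $\C^n$, with $f$ and $f^{-1}$ bounded, such that
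\[
\Delta f=\sum_i(\p_{\bar i}f)f^{-1}\p_if
\]
for the flat metric. It is smooth by Schauder theory.

Lemma \ref{basic}(2) is a pointwise identity, so it holds on $\C^n$ with $\lambda_E$ replaced by $0$. In that setting $G$ vanishes on $\id$, on $f$ and on each translate $f_a=f(\cdot+a)$. The pair $(\id,f)$ gives $\Delta\tr f\geq c|df|^2$ for some $c>0$. Integrating against a cutoff function for the ball $B_R\subset B_{2R}$, we obtain
\[
\int_{B_R}|df|^2\leq CR^{2n-2}.
\]
The pairs $(f,f_a)$ and $(f_a,f)$ show that
\[
\sigma=\tr(f^{-1}f_a)+\tr(f_a^{-1}f)-2r
\]
is subharmonic. It equals $\sum(q-1)^2/q$, summed over the eigenvalues of $f^{-1}f_a$, so it is comparable to $|f_a-f|^2$. Thus
\[
|f(a)-f(0)|^2\leq\frac{C}{R^{2n}}\int_{B_R}|f_a-f|^2\leq\frac{C|a|^2}{R^{2n}}\int_{B_{R+|a|}}|df|^2\longrightarrow0
\]
as $R\to\infty$. So $f$ is constant, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}

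We first solve one step of the iteration, then bound the sequence, and finally pass to the limit.

\begin{prop}\label{existence}
Let $E$ be stable. For every $t>0$ and every Hermitian metric $\Phi$, equation \eqref{twisted} has exactly one solution $h$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{basic}(1). For existence, choose $b>0$ with $-b\Phi\leq2G(\Phi)\leq b\Phi$. For $\tau\in[0,1]$, consider
\begin{equation}\label{path}
G(h)+t_\tau h=t_\tau\Phi_\tau,\qquad t_\tau=t+\tau b,\qquad\Phi_\tau=\Phi+\frac{\tau}{t_\tau}G(\Phi).
\end{equation}
At $\tau=1$ this is solved by $h=\Phi$, and at $\tau=0$ it is \eqref{twisted}. Since $\frac12\Phi\leq\Phi_\tau\leq\frac32\Phi$, Theorem \ref{C0} shows that all solutions are uniformly equivalent to $h_0$. Repeated use of Lemma \ref{regularity} bounds them in every $C^\ell$. So the set of $\tau$ for which \eqref{path} is solvable is closed.

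To see that it is open, let $h$ solve \eqref{path} and write $F(k)=G(k)+t_\tau k$. Let $D:C^{2,\alpha}\to C^{0,\alpha}$ be the linearization of $F$ at $h$, acting on Hermitian tensors. Its principal part is the scalar operator $-\Delta$, so it is Fredholm of index zero. If $D\varphi=0$, then $\varphi$ is smooth and $F(h+\eps\varphi)=F(h)+O(\eps^2)$. Since $F(h)>0$, there is a constant $C$ with
\[
F(h+\eps\varphi)\leq(1+C\eps^2)F(h)=F\bigl((1+C\eps^2)h\bigr)
\]
for all small $\eps$ of either sign. Lemma \ref{basic}(1) gives $\eps\varphi\leq C\eps^2h$, and hence $\varphi=0$. Thus $D$ is invertible. The implicit function theorem and elliptic regularity give smooth solutions for nearby $\tau$.
\end{proof}

Let $T\Phi$ denote the solution of \eqref{twisted} with $t=\mu$. Then $h_m=T^mh_0$ is the unique sequence satisfying \eqref{iteration}. By the homogeneity of $G$ and Lemma \ref{basic}(1),
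\begin{equation}\label{order}
T(c\Phi)=c\,T\Phi\quad(c>0),\qquad\Phi\leq\Psi\ \Longrightarrow\ T\Phi\leq T\Psi.
\end{equation}

\begin{prop}\label{bounded}
Let $E$ be stable. There is a constant $C$ with $C^{-2}h_0\leq h_m\leq C^2h_0$ for all $m$. Moreover, $\{h_m\}$ is bounded in every $C^\ell$.
\end{prop}

\begin{proof}
For $0<\eps<1$, let $k$ solve $G(k)=\eps\mu(h_0-k)$. By Theorem \ref{C0},
\[
C^{-1}h_0\leq k\leq Ch_0
\]
with $C$ independent of $\eps$. The equation for $k$ says exactly that
\[
k=T\bigl((1-\eps)k+\eps h_0\bigr).
\]
The argument of $T$ lies between $(1-\eps)k$ and $(1+C\eps)k$. So \eqref{order} gives
\[
(1+C\eps)^{-1}k\leq Tk\leq(1-\eps)^{-1}k.
\]
Applying $T^m$ to $C^{-1}k\leq h_0\leq Ck$, we obtain
\[
C^{-2}(1+C\eps)^{-m}h_0\leq h_m\leq C^2(1-\eps)^{-m}h_0.
\]
Let $\eps\to0$ with $m$ fixed. This proves the first claim.

Since $G(h_m)=\mu(h_{m-1}-h_m)$ for $m\geq1$, Lemma \ref{regularity} bounds the sequence in $C^{1,\alpha}$. It also improves any $C^{\ell,\alpha}$ bound for the sequence to a $C^{\ell+2,\alpha}$ bound.
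\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only convergence remains. Put $Q_m=h_m^{-1}h_{m-1}$, so that $h_m^{-1}G(h_m)=\mu(Q_m-\id)$. By \eqref{degree}, $\int_M\tr Q_m=r$. Hence, for every $N$,
\[
\sum_{m=1}^N\int_M\left(\tr Q_m-r-\log\det Q_m\right)=\int_M\log\det(h_0^{-1}h_N)\leq2r\log C.
\]
The eigenvalues $q$ of $Q_m$ lie in $[C^{-4},C^4]$. On this interval $q-1-\log q\geq c(q-1)^2$ for some $c>0$. So the $m$-th integrand is at least $c|h_{m-1}-h_m|_{h_m}^2$, and therefore
\[
G(h_m)=\mu(h_{m-1}-h_m)\longrightarrow0\quad\text{in }L^2.
\]
By Proposition \ref{bounded}, a subsequence of $\{h_m\}$ converges smoothly to a metric $h_\infty$. It satisfies $G(h_\infty)=0$. Thus $h_\infty$ is Hermitian-Einstein and $Th_\infty=h_\infty$.

Given $\eta\in(0,1)$, the inequalities
\[
(1-\eta)h_\infty\leq h_m\leq(1+\eta)h_\infty
\]
hold for some $m$. By \eqref{order}, they hold for all larger $m$. So the whole sequence converges uniformly to $h_\infty$. It is bounded in every $C^\ell$, so it converges smoothly.
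\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Theorem \ref{main}, applied to each summand, gives a metric $k$ on $E$ with $G(k)=0$. If $h$ solves \eqref{twisted} and $ak\leq\Phi\leq bk$ with $a,b>0$, then $ak\leq h\leq bk$ by Lemma \ref{basic}(1). So the conclusion of Theorem \ref{C0} holds for $E$. Stability was used nowhere else.
\end{proof}

\begin{thebibliography}{WYY26b+}

\bibitem[BS94]{BS94} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein-Hermitian metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem[Bro67]{Bro67} F. E. Browder, \emph{Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces}, Arch. Rational Mech. Anal. \textbf{24} (1967), 82--90.

\bibitem[CSZ26+]{CSZ26+} H.-D. Cao, X. Sun and Y. Zhang, \emph{The Hermitian-Yang-Mills iteration on stable bundles}, arXiv:2606.20307.

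\bibitem[Don85]{Don85} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem[Don87]{Don87} S. K. Donaldson, \emph{Infinite determinants, stable bundles and curvature}, Duke Math. J. \textbf{54} (1987), 231--247.

\bibitem[Don92]{Don92} S. K. Donaldson, \emph{Boundary value problems for Yang-Mills fields}, J. Geom. Phys. \textbf{8} (1992), 89--122.

\bibitem[FXYY26+]{FXYY26+} J. Fan, Z. Xiong, X. Yang and S.-T. Yau, \emph{Iterative construction of Hermitian-Einstein metrics on stable bundles}, arXiv:2606.30121.

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[LY86]{LY86} J. Li and S.-T. Yau, \emph{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in: Mathematical aspects of string theory (San Diego, 1986), World Scientific, 1987, 560--573.

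\bibitem[LT95]{LT95} M. L\"ubke and A. Teleman, \emph{The Kobayashi-Hitchin correspondence}, World Scientific, 1995.

\bibitem[Mag22]{Mag22} G. Magn\'usson, \emph{A remark on Wu's remark on holomorphic sectional curvature}, arXiv:2210.17102.

\bibitem[Pop05]{Pop05} D. Popovici, \emph{A simple proof of a theorem by Uhlenbeck and Yau}, Math. Z. \textbf{250} (2005), 855--872.

\bibitem[Sim88]{Sim88} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem[UY86]{UY86} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem[WYY26+]{WYY26+} M. Wang, X. Yang and S.-T. Yau, \emph{Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I}, arXiv:2603.10611.

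\bibitem[WYY26b+]{WYY26b+} M. Wang, X. Yang and S.-T. Yau, \emph{Existence of twisted Hermitian-Einstein metrics on unstable vector bundles}, arXiv:2606.15102.

\bibitem[Wu73]{Wu73} H. Wu, \emph{A remark on holomorphic sectional curvature}, Indiana Univ. Math. J. \textbf{22} (1973), 1103--1108.

\bibitem[XYY26+]{XYY26+} Z. Xiong, X. Yang and S.-T. Yau, \emph{The prescribed Hermitian-Yang-Mills flow I}, arXiv:2606.21062.

\bibitem[XYY26b+]{XYY26b+} Z. Xiong, X. Yang and S.-T. Yau, \emph{The prescribed Hermitian-Yang-Mills flow II}, arXiv:2606.21073.

\end{thebibliography}

\end{document}
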